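# Non-Leptonic B Decays at Fifth Order in the Heavy-Quark Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the two-quark contributions of order $1/m_b^5$ to the inclusive non-leptonic widths of $b$ hadrons, at leading order in $\alpha_s$ and for arbitrary final-state quark masses. This is one order beyond existing results and includes the terms of order $1/(m_b^3m_c^2)$. Sixteen hadronic parameters enter. Their coefficients are derivatives of a single phase-space integral, and are elementary functions for $b\to c\bar ud$ and $b\to c\bar cs$.

## 1 Introduction

The lifetimes of $b$ hadrons are measured to a few parts per thousand. They are calculated with the heavy-quark expansion, in which the decay of a free quark is corrected by matrix elements of local operators, suppressed by powers of $1/m_b$ [1–4]. Four-quark operators describe the participation of a light constituent in the weak transition [5]. Two-quark operators describe the motion of the $b$ quark and of its decay products in the gluon field of the hadron.

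For the non-leptonic modes, which dominate the total width, the two-quark series has advanced slowly. Neubert's review [1] gives it to order $1/m_b^2$. The Darwin term of order $1/m_b^3$ followed in 2020 and proved to be unexpectedly large [6,7]. The terms of order $1/m_b^4$ were obtained only very recently [8], alongside progress on radiative corrections [9]. Semileptonic widths, in which only one decay product carries colour, are known to order $1/m_b^5$ [10–12].

There is a physical reason for taking the non-leptonic calculation to the same order. Soft charm quarks generate terms of order $\Lambda_{\rm QCD}^5/(m_b^3m_c^2)$ [12,13]. Since numerically $m_c^2\sim m_b\Lambda_{\rm QCD}$, these compete with the fourth-order terms. In semileptonic decays they are estimated to cancel to a large extent against the other fifth-order terms [12], so they should not be included in isolation.

Here we derive the complete two-quark contribution of order $1/m_b^5$. We use the background-field method in position space [4,14], and keep reparametrization invariance [11,15] manifest. As in Ref. 1, quark-hadron duality is assumed. In section 2 we expand the quark propagators in the gluon field. Section 3 deals with the hadronic matrix elements. The decay rates, and the tests we have applied to them, are presented in section 4.

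## 2 Inclusive Decays in a Background Field

### 2.1 The Space-Time Picture

The decay $b\to q_1\bar q_2q_3$ is governed by

$$
{\cal H}=\frac{4G_F}{\sqrt2}V_{q_1b}V^*_{q_2q_3}\Big[c_1\,\bar q_1\gamma^\mu P_Lb\;\bar q_3\gamma_\mu P_Lq_2+c_2\,\bar q_3\gamma^\mu P_Lb\;\bar q_1\gamma_\mu P_Lq_2\Big],
\tag{1}
$$

where $P_{L,R}=(1\mp\gamma_5)/2$ and each current is a colour singlet. The width is the integral over $x$ of the forward matrix element of ${\cal H}^\dagger(x/2){\cal H}(-x/2)$. Three particles are created at $-x/2$, travel a short distance through the gluon field, and are absorbed at $x/2$. Contractions within a single vertex must occur at both vertices, and start at order $1/m_b^6$.

Only the chirality-conserving part $\gamma_\mu{\cal V}_i^\mu(x)P_R$ of each cut propagator contributes. The identity $\gamma^\mu\gamma^\alpha\gamma^\nu P_L\,{\rm Tr}(\gamma_\mu\gamma^\beta\gamma_\nu\gamma^\lambda P_R)=8g^{\alpha\beta}\gamma^\lambda P_L$ then gives

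$$
\Gamma\propto\int d^4x\,\langle H_b|\,\bar b(x/2)\,\gamma_\mu P_L\,{\cal T}^\mu(x)\,b(-x/2)\,|H_b\rangle ,
$$

$$
{\cal T}^\mu=c_1^2\,{\cal V}_1^\nu\,{\rm tr}({\cal V}_{3\nu}{\cal V}_2^\mu)+c_2^2\,{\cal V}_3^\nu\,{\rm tr}({\cal V}_{1\nu}{\cal V}_2^\mu)+c_1c_2\big({\cal V}_1^\nu{\cal V}_2^\mu{\cal V}_{3\nu}+{\cal V}_3^\nu{\cal V}_2^\mu{\cal V}_{1\nu}\big),
\tag{2}
$$

where "tr" is the colour trace. All fields will be parallel-transported to the midpoint.

We set $m_b=1$ and call a product of gluon fields of dimension $n$ a term of order $n$. With $P_\mu=iD_\mu$ and $[P_\mu,P_\nu]=iG_{\mu\nu}$, one has $\not\!P^2=P^2+\Sigma$, where $\Sigma=\frac12\sigma^{\mu\nu}G_{\mu\nu}$. A prime denotes the action of $x\cdot D$, and $X\circ Y=\frac12\{X,Y\}$. The dual of an antisymmetric tensor is defined by

$$\hat X^{\mu\nu}\gamma_\nu P_R=\tfrac12\gamma^{\mu\alpha\beta}X_{\alpha\beta}P_R ,$$

with $\gamma^{\mu\alpha\beta}$ the antisymmetrized product. We call terms linear in a dual tensor axial. We need the quantities

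$$
\begin{aligned}
&F^\mu=x_\alpha G^{\alpha\mu},\quad \hat F^\mu=x_\alpha\hat G^{\alpha\mu},\quad J^\mu=D_\alpha G^{\alpha\mu},\quad K^{\alpha\mu}=D^\alpha J^\mu-D^\mu J^\alpha,\\
&C^{\alpha\mu}=i[G^{\nu\alpha},G_\nu{}^\mu],\quad W^{\alpha\mu}=G^{\nu\alpha}\circ G_\nu{}^\mu,\quad N^{\alpha\mu}=\tfrac i2\big(G^{\alpha\nu}\hat G_\nu{}^\mu-\hat G^{\alpha\nu}G_\nu{}^\mu\big),\\
&V_1^\mu=i[G^{\mu\nu},J_\nu],\quad V_2^\mu=i[G^{\alpha\beta},D^\mu G_{\alpha\beta}],\quad U=i[F^\mu,F'_\mu],\\
&\Theta^\mu=J_\alpha\circ\hat G^{\alpha\mu},\quad \Psi^\mu=\hat G^{\alpha\beta}\circ D^\mu G_{\alpha\beta}.
\end{aligned}
\tag{3}
$$

The traceless part of $W$ is $W_0$, and its trace is $G^2$. The tensor $N$ is symmetric and traceless. The Bianchi identity and the commutator $[D_\mu,x\cdot D]X=i[F_\mu,X]$ imply $D\cdot J=0$ and

$$
\begin{aligned}
&D^2G=K-2C,\qquad D_\alpha K^{\alpha\mu}=D^2J^\mu-V_1^\mu,\qquad D_\alpha C^{\alpha\mu}=\tfrac12V_2^\mu-V_1^\mu,\\
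&G^{\alpha\beta}\circ D_\alpha\hat G_\beta{}^\mu=-\Theta^\mu-\tfrac12\Psi^\mu,\\
&\Box\,x\cdot J''=2x\cdot(D^2J+V_1),\qquad \Box U=x\cdot(2V_1+3V_2),
\end{aligned}
\tag{4}
$$

where $\Box$ acts on $x$. We also use $\hat F^2=\frac12x^2G^2-F^2$.

### 2.2 Expansion of the Quark Propagator

Define

$$
\Delta^{(n)}(x)=\int\frac{d^4p}{(2\pi)^3}\,e^{-ip\cdot x}\,\delta_+^{(n)}(p^2-m^2)=d^{\,n+1}\Delta(x),\qquad d=-\frac{\partial}{\partial m^2},
\tag{5}
$$

so that $\Delta=\Delta^{(-1)}$ is the transform of a step function. These functions obey

$$\frac{\partial\Delta^{(n)}}{\partial x^2}=\tfrac14\Delta^{(n-1)},\qquad \tfrac14x^2\Delta^{(n)}=n\Delta^{(n+1)}-m^2\Delta^{(n+2)} .$$

The kernel of $2\pi\delta_+(\not\!P^2-m^2)$ has the short-distance expansion $\sum_na_n(x)\Delta^{(n)}(x)$, with $a_0=1$ [16].

On a kernel $M$ transported to the midpoint, $P_\mu$ acts from the left and from the right as $\Pi_\mu\pm\frac12\tilde\Pi_\mu$ [17]. Varying the two Wilson lines gives

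$$
\begin{aligned}
\Pi_\mu M&=i\partial_\mu M+\int_0^{1/2}\!dt\,t\,\big[F_\mu(t)M-MF_\mu(-t)\big],\\
\tilde\Pi_\mu M&=iD_\mu M+\int_0^{1/2}\!dt\,\big[F_\mu(t)M+MF_\mu(-t)\big].
\end{aligned}
\tag{6}
$$

Here $\partial_\mu$ acts on $x$, $D_\mu$ acts on the midpoint, and $X(t)=e^{t\,x\cdot D}X$. The coefficients satisfy

$$
(n+x\cdot\partial)\,a_n=\big(\Pi^2+\tfrac14\tilde\Pi^2\big)a_{n-1}+\tfrac12\big[\Sigma(\tfrac12)\,a_{n-1}+a_{n-1}\Sigma(-\tfrac12)\big].
\tag{7}
$$

Write $a_n=\alpha_n+\gamma_5\pi_n+\frac12\sigma_{\mu\nu}\tau_n^{\mu\nu}$. Solving (7) degree by degree in $x$, with the help of (4), we find through order five

$$
\begin{aligned}
\alpha_1&=-\tfrac i6\,x\cdot J+\tfrac1{12}F^2-\tfrac i{240}(x\cdot J''-2U),\qquad \tau_1=G+\tfrac1{24}G'',\\
\alpha_2&=\tfrac16G^2+\tfrac i{60}\,x\cdot(D^2J-V_1+2V_2),\\
\tau_2^{\mu\nu}&=-\tfrac16(K+C)^{\mu\nu}+\tfrac i6\big(F^\alpha\circ D_\alpha G^{\mu\nu}-x\cdot J\circ G^{\mu\nu}-G'^{\alpha\mu}\circ G_\alpha{}^\nu+G'^{\alpha\nu}\circ G_\alpha{}^\mu\big).
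\end{aligned}
\tag{8}
$$

Furthermore $\pi_1=0$, and only the leading term $\pi_2=\frac14G^{\mu\nu}\hat G_{\mu\nu}$ is needed. The coefficient $a_3$ starts at order six.

Acting with $\not\!P$ gives $\sum_nX_n\Delta^{(n)}$, where

$$
X_n=\tfrac i4\{\not\!x,a_{n+1}\}+\tfrac12\{\gamma^\mu,\Pi_\mu a_n\}+\tfrac14[\gamma^\mu,\tilde\Pi_\mu a_n].
\tag{9}
$$

The antiquark propagator follows from ${\cal V}(x)\to-{\cal V}(-x)$. With $\eta=1$ for a quark and $\eta=-1$ for an antiquark, the result is

$$
{\cal V}^\mu=\tfrac i2\big(x^\mu+Y^\mu d+Z^\mu d^2+R^\mu d^3\big)\Delta ,
\tag{10}
$$

$$
\begin{aligned}
Y^\mu&=i\hat F^\mu+\tfrac i{24}\hat F''^\mu+\tfrac1{12}x^\mu F^2-\tfrac{i\eta}6\big(x^\mu x\cdot J+F'^\mu\big)-\tfrac{i\eta}{240}\big[x^\mu(x\cdot J''-2U)+F'''^\mu\big],\\
Z^\mu&=\tfrac{2i\eta}3J^\mu-x_\alpha\big(\tfrac23W_0+\tfrac i6\hat K+\tfrac i3N\big)^{\alpha\mu}+\tfrac{i\eta}{60}\big[x^\mu x\cdot(D^2J-V_1+2V_2)+M_V^\mu\big]+\tfrac\eta6M_A^\mu,\\
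R^\mu&=-\tfrac{i\eta}{60}\big(8D^2J-18V_1+V_2\big)^\mu+\tfrac\eta6(\Psi-2\Theta)^\mu ,
\end{aligned}
$$

where

$$
\begin{aligned}
M_V^\mu&=J''^\mu+x_\alpha K'^{\alpha\mu}+2i[F^\mu,x\cdot J]+i[F^\nu,D^\mu F_\nu]+4i[F_\nu,G'^{\nu\mu}]-4i[F'_\nu,G^{\nu\mu}],\\
M_A^\mu&=x\cdot J\circ\hat F^\mu-F^\nu\circ D_\nu\hat F^\mu+\hat F_\nu\circ G'^{\nu\mu}.
\end{aligned}
$$

Because $x\cdot\hat F=0$, few terms involve fields on two lines, and terms with fields on all three start at order six. Suppressing colour, the product ${\cal V}_2^\mu\,{\cal V}_1\cdot{\cal V}_3$ is, to our accuracy, proportional to

$$
\begin{aligned}
\Big\{&x^\mu x^2+x^2\big(Y_2d_2+Z_2d_2^2+R_2d_2^3\big)^\mu+\big(x^\mu+i\hat F_2^\mu d_2\big)\sum_{i=1,3}x\cdot\big(Y_id_i+Z_id_i^2+R_id_i^3\big)\\
&+x^\mu\,(Y_1+Z_1d_1)\cdot(Y_3+Z_3d_3)\,d_1d_3\Big\}\,\Delta_1\Delta_2\Delta_3 .
\end{aligned}
\tag{11}
$$

## 3 Hadronic Matrix Elements

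### 3.1 Definition of the Parameters

Let $\langle O\rangle=\langle H_b|\bar b\,O\,b|H_b\rangle/2m_{H_b}$, with the fields and states of full QCD. Pseudoscalar operators do not contribute, by parity. To preserve reparametrization invariance we use $L_\alpha O=P_\alpha\circ O$ in place of the hadron velocity $v_\alpha$.

For an antisymmetric tensor put $\langle X\rangle_s=\frac i2\langle\gamma^{\alpha\mu\nu}L_\alpha X_{\mu\nu}\rangle$. The parameters through order four are

$$
\begin{aligned}
&\mu_3=\langle1\rangle,\quad \mu_G^2=\langle\Sigma\rangle,\quad \rho_J=\langle L\cdot J\rangle,\quad r_G=-\langle G^2\rangle,\quad r_E=-\langle L_\alpha L_\beta W^{\alpha\beta}\rangle,\\
&s_K=\langle K\rangle_s,\quad s_B=\langle C\rangle_s,\quad s_E=\big\langle L^\alpha L^\beta\,i[G_{\alpha\mu},G_{\beta\nu}]\big\rangle_s .
\end{aligned}
\tag{12}
$$

Up to fifth-order terms, $r_{G,E}$ and $s_{B,E}$ are the parameters of Ref. 11, while $\rho_J=2\tilde\rho_D^3+r_G$ and $s_K=2s_B-\frac12s_{qB}^4$. Our fifth-order coefficients refer to the exact definitions (12).

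At order five we may work in the rest frame, with $G^{0k}=E^k$ and $G^{ij}=\epsilon^{ijk}B^k$. The dual is obtained by $({\bf E},{\bf B})\to(i{\bf B},-i{\bf E})$. All derivatives are covariant. There are four spin-independent parameters,

$$
S_1=-\langle i[E^k,\dot E^k]\rangle,\quad S_2=\langle V_2^0\rangle,\quad S_3=\langle V_1^0\rangle,\quad S_4=\langle D^2J^0\rangle ,
\tag{13}
$$

and six spin-dependent ones, in which the colour products are symmetrized:

$$
\begin{aligned}
T_1&=\langle\boldsymbol\sigma\cdot{\bf E}\times\dot{\bf E}\rangle,&T_2&=\langle\boldsymbol\sigma\cdot{\bf B}\times\dot{\bf B}\rangle,&T_3&=\langle\boldsymbol\sigma\cdot{\bf B}\;\nabla\cdot{\bf E}\rangle,\\
T_4&=\langle\sigma^kB^j\nabla_jE^k\rangle,&T_5&=\langle\sigma^kE^j\nabla_jB^k\rangle,&T_6&=\langle\sigma^kE^j\nabla_kB^j\rangle .
\end{aligned}
\tag{14}
$$

The same counting holds for semileptonic decays [12]. The traces in (2) require in addition the colour-singlet parameters $\bar T_1,\dots,\bar T_6$, where a bar means that $X\circ Y$ is replaced by ${\rm tr}(XY)$. Their fourth-order analogues $\bar r_G$ and $\bar r_E$ were encountered in Ref. 8.

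We abbreviate

$$
\begin{aligned}
&\theta=T_1-T_3+T_5-T_6,\qquad \chi=T_4-T_2+T_6,\qquad \omega=\tfrac12(T_4-T_3-T_5),\\
&\xi=T_1+2T_2-T_4,\qquad \zeta=T_2-T_3-T_5,\\
&I_V=8S_4-18S_3+S_2,\qquad I_A=\theta-\chi .
\end{aligned}
\tag{15}
$$

These combinations arise because $\langle\boldsymbol\sigma\cdot\boldsymbol\Theta\rangle=i\theta$, $\langle\boldsymbol\sigma\cdot\boldsymbol\Psi\rangle=2i\chi$ and $\langle\boldsymbol\sigma\cdot\nabla\times({\bf E}\times{\bf B})\rangle=2\omega$.

### 3.2 Reduction by the Equation of Motion

Every term of (11) is a polynomial $M^\mu(x)$ times a Lorentz-invariant function $h(x)$. In a forward matrix element, displacing the $b$ fields to $\pm x/2$ amounts to applying $e^{ix\cdot L}$. We therefore need

$$
[\![M^\mu]\!]_h=i\int d^4x\,h(x)\,\langle\gamma_\mu P_L\,e^{ix\cdot L}M^\mu(x)\rangle .
\tag{16}
$$

Let $h_n$ be the $n$-th derivative of the Fourier transform of $h$ with respect to $s=p^2$. It is taken at $s=1$ unless an argument is shown. For $M$ of degree $n$,

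$$
\int d^4x\,e^{ip\cdot x}\,h\,M=(-i)^n\sum_r\frac{2^{n-2r}}{r!}\,h_{n-r}(p^2)\,(\Box^rM)(p),
\tag{17}
$$

and $p$ is then replaced by $L$ in symmetric order. The equation $\not\!Pb=b$ and the definition of $L$ give the exact relations

$$
\begin{aligned}
&\langle O\rangle=\langle\not\!P\circ O\rangle,\qquad \langle L^2O\rangle=\langle O-\Sigma\circ O+\tfrac14D^2O\rangle,\qquad \langle L\cdot D\,O\rangle=\tfrac i2\langle[\Sigma,O]\rangle,\\
&[L_\alpha,L_\beta]O=\tfrac i4[G_{\alpha\beta},O],\qquad D_\alpha L_\beta O=L_\beta D_\alpha O+G_{\alpha\beta}\circ O .
\end{aligned}
\tag{18}
$$

We treat the terms in descending order and omit the subscript $h$.

**Order five.** Here $p=v$, total time derivatives vanish, and $\gamma_\mu P_LM^\mu$ becomes $\frac12M^0$, or $\frac12\boldsymbol\sigma\cdot{\bf M}$ for an axial term. For $O^\mu=D^2J^\mu$, $V_1^\mu$ or $V_2^\mu$ one has $[\![O^\mu]\!]=\frac i2h_0\langle O^0\rangle$ and $[\![x^\mu x\cdot O]\!]=-i(h_1+2h_2)\langle O^0\rangle$. The other entries follow from (17) and (4):

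$$
\begin{aligned}
[\![F'''^\mu]\!]&=ih_2(6S_4+4S_3-3S_2)-4ih_3S_1,\\
[\![x^\mu x\cdot J'']\!]&=2i(h_2+2h_3)(S_3+S_4),\\
[\![x^\mu U]\!]&=4i(3h_3+2h_4)S_1+i(h_2+2h_3)(3S_2+2S_3),\\
[\![M_V^\mu]\!]&=14ih_2S_1+ih_1(S_2+7S_3-2S_4),\\
[\![M_A^\mu]\!]&=2h_2\zeta-2h_1\chi,\qquad [\![x\cdot J\circ\hat F^\mu]\!]=h_1\theta-2h_2T_3,\\
[\![x^\mu\hat F^\nu\circ F'_\nu]\!]&=4h_3\xi+h_2(2\theta-6\chi),\\
[\![\Theta^\mu]\!]&=-\tfrac12h_0\theta,\qquad [\![x^\mu x\cdot\Theta]\!]=h_1\theta,\\
[\![\Psi^\mu]\!]&=-h_0\chi,\qquad [\![x^\mu x\cdot\Psi]\!]=2h_1\chi .
\end{aligned}
\tag{19}
$$

**Order four.** One power of the residual momentum $k=P-v$ must now be kept. The $b$ field equals $1+\frac12\not\!k_\perp$ acting on its large component. An operator with Dirac matrix $\Gamma$ and gluonic part $O$ thus receives the correction

$$\tfrac12\{\gamma_\perp^\alpha,\Gamma\}\,k_\alpha\circ O+\tfrac i4[\gamma_\perp^\alpha,\Gamma]\,D_\alpha O .$$

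The first term, together with the expansion of $L$, is a reparametrization of the leading-order expression. It cancels in any relation that holds for all $v$. The second term vanishes for scalar and axial operators. For $\gamma_\mu O^\mu$ it equals $-\frac12\boldsymbol\sigma\cdot\nabla\times{\bf O}$. Since $W^{0k}=-({\bf E}\times{\bf B})^k$, we obtain

$$
\begin{aligned}
[\![x_\alpha W^{\alpha\mu}]\!]&=h_1(\omega-r_E),\qquad [\![x^\mu G^2]\!]=-h_1r_G,\qquad [\![x_\alpha\hat K^{\alpha\mu}]\!]=ih_1s_K,\\
[\![x^\mu F^2]\!]&=4(h_2+h_3)r_E+2h_2r_G-4h_2\omega,\\
[\![x_\alpha N^{\alpha\mu}]\!]&=\tfrac i2h_1(s_B-2s_E),\qquad [\![x^\mu x_\alpha x_\beta N^{\alpha\beta}]\!]=-2ih_2(s_B-2s_E),\\
[\![\hat F''^\mu]\!]&=-2ih_2(s_K-2s_B-2s_E)-ih_3\big[S_2-2S_1+4(T_1-T_2-T_5)\big].
\end{aligned}
\tag{20}
$$

The $h_3$ term of the last entry is a total time derivative at leading order. Its value follows from the third and fifth relations in (18).

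**Order three.** Three polynomials appear in (17):

$${\cal O}_a=\not\!J,\qquad {\cal O}_b=\not\!p\;p\cdot J,\qquad {\cal O}_c=p^\alpha p^\beta D_\alpha G_{\beta\mu}\gamma^\mu .$$

By (18), the symmetrically ordered product $h_n(p^2){\cal O}$ has the matrix element $h_nj+h_{n+1}\delta$, where

$$j=\langle{\cal O}\rangle,\qquad \delta=\big\langle\tfrac14D^2{\cal O}-\Sigma\circ{\cal O}-\tfrac i4[v^\alpha G_{\alpha\beta},\partial{\cal O}/\partial p_\beta]\big\rangle .$$

The $\delta$'s are of order five. They are evaluated using the leading-order relation

$$\langle\{\Sigma,\not\!O\}\rangle=\langle i[G^{0\mu},O_\mu]+2O^0\circ\boldsymbol\sigma\cdot{\bf B}+2\boldsymbol\sigma\cdot{\bf E}\times{\bf O}\rangle .$$

The first relation in (18), applied twice, gives $j_a$. The first and fourth give $j_b$. The last three give

$$j_c=s_E+\tfrac1{16}S_2+\tfrac14\langle\{D^\beta\Sigma,G_{\beta\mu}\gamma^\mu\}\rangle ,$$

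in which the last matrix element equals $-\frac12S_2-2\theta-2\chi$. Altogether,

$$
\begin{aligned}
j_a&=\rho_J+\tfrac12s_K+\tfrac14(S_3-S_4),&\delta_a&=\tfrac14S_4-\tfrac12S_3-\theta,\\
j_b&=\rho_J-\tfrac18S_3,&\delta_b&=\tfrac14(S_4-S_3)+T_3,\\
j_c&=s_E-\tfrac1{16}S_2-\tfrac12(\theta+\chi),&\delta_c&=-\tfrac14S_1-T_1,
\end{aligned}
$$

and

$$
\begin{aligned}
[\![J^\mu]\!]&=\tfrac i2(h_0j_a+h_1\delta_a),\\
[\![x^\mu x\cdot J]\!]&=-i(h_1j_a+h_2\delta_a+2h_2j_b+2h_3\delta_b),\\
[\![F'^\mu]\!]&=-i(h_1j_a+h_2\delta_a+2h_2j_c+2h_3\delta_c).
\end{aligned}
\tag{21}
$$

**Orders two and zero.** These would need three and five powers of $k$, but the expansion can be avoided. Superposing (9) over masses gives the kernel of $\not\!P\,h_1(\not\!P^2)$, with $\Delta$ replaced by $h$ and $d$ by $d/ds$. Between $b$ fields this operator is just the number $h_1$.

First take its anticommutator with $\Sigma$. Expanding $\Sigma(\pm\frac12)$ about the midpoint yields

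$$
2h_1\mu_G^2=-2i[\![\hat F^\mu]\!]-i[\![F'^\mu]\!]-\tfrac i4[\![\hat F''^\mu]\!]-\tfrac i{24}[\![F'''^\mu]\!]+{\cal R}_1+{\cal R}_2+{\cal R}_3 .
$$

Here ${\cal R}_1$ and ${\cal R}_2$ come from $\{\Sigma,X_0\}$ and $\frac12[\Sigma',X_0]$, with the second-order term $X_0=\frac i4\{\not\!x,\Sigma\}$. The term ${\cal R}_3$ comes from the third-order parts $X_0=\frac1{12}(\not\!x\;x\cdot J+\not\!F')$ and $X_1=-\frac13\not\!J$. By the rules for orders four and five,

$$
\begin{aligned}
{\cal R}_1&=h_2(2r_E-r_G-2s_B+2s_E-2\omega),\\
{\cal R}_2&=h_2\big(\chi+\tfrac14S_2-\tfrac12S_3\big)+h_3\big(\tfrac12S_2-S_1-2T_2\big),\\
{\cal R}_3&=-\tfrac23h_2(S_3+2\theta)-\tfrac13h_3(S_1+2T_1-2T_3).
\end{aligned}
$$

Solving for the combination that occurs in $Y^\mu$, we get

$$
\begin{aligned}
[\![i\hat F^\mu+\tfrac i{24}\hat F''^\mu]\!]={}&-h_1\big(\mu_G^2+\tfrac12j_a\big)+\tfrac13h_3\big(\tfrac12S_2-S_1+T_1-2T_2+T_3+T_5\big)\\
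&+h_2\big(r_E-\tfrac12r_G-\tfrac23s_B+\tfrac13s_E-\tfrac16s_K+\tfrac18S_2-\tfrac14S_3+\tfrac13\theta+\chi-\omega\big).
\end{aligned}
\tag{22}
$$

Next use the kernel itself. This gives

$$
[\![x^\mu]\!]_h=h_1\mu_3-[\![\tilde Y^\mu]\!]_{dh}-[\![\tilde Z^\mu]\!]_{d^2h}-[\![\tilde R^\mu]\!]_{d^3h}.
\tag{23}
$$

Here $\eta=1$ and $(dh)_n=h_{n+1}$. The tilde reverses the sign of the axial terms, because (16) contains $P_L$ rather than $P_R$. Every term of (11) is now determined.

## 4 Non-Leptonic Decay Rates

### 4.1 The Result for Arbitrary Quark Masses

Let $\phi$ be the Fourier transform of $\Delta_1\Delta_2\Delta_3$. Multiplication by $x^2$ acts on a transform as the operator ${\cal D}$ given by

$$({\cal D}h)_n=-4\,[\,s\,h_{n+2}+(n+2)h_{n+1}] .$$

We put $\psi={\cal D}\phi$.

Differentiation with respect to $x^2$ or $s$ raises the dimension of a Fourier integral by two. Hence $\Delta$ is a six-dimensional cut propagator, and $\phi_1$ is the six-dimensional three-body phase space:

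$$
\phi_1(s)=-\frac1{3s^2}\int_{(m_1+m_2)^2}^{(\sqrt s-m_3)^2}\frac{ds'}{s'^2}\;\lambda^{3/2}(s',m_1^2,m_2^2)\,\lambda^{3/2}(s,s',m_3^2).
\tag{24}
$$

Here $\lambda$ is the Källén function. The normalization makes $\psi_1$ the parton-model phase-space factor. For each line $i$ define

$$
y=d_i\psi,\qquad z=d_i^2\phi,\qquad u=d_i^3\phi,\qquad t={\cal D}z,\qquad w={\cal D}u .
\tag{25}
$$

Numerical subscripts on these functions continue to denote $s$-derivatives.

We insert (19)–(23) into (11) and take the colour factors from (2). With $\Gamma_0=G_F^2m_b^5|V_{q_1b}V_{q_2q_3}|^2/192\pi^3$, the two-quark part of the width through order $1/m_b^5$ is

$$
\boxed{\begin{aligned}
\frac{\Gamma}{\Gamma_0}={}&(N_cc_1^2+2c_1c_2+N_cc_2^2)\,{\cal B}\\
&+(N_cc_1^2+2c_1c_2)({\cal L}_1+{\cal M}_1)+(N_cc_2^2+2c_1c_2)({\cal L}_3+{\cal M}_3)\\
&+2c_1c_2\,({\cal L}_2+{\cal M}_2+{\cal X}_{13}+{\cal X}_{21}+{\cal X}_{23})\\
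&+c_1^2\,(\bar{\cal M}_2+\bar{\cal M}_3+\bar{\cal X}_{23})+c_2^2\,(\bar{\cal M}_1+\bar{\cal M}_2+\bar{\cal X}_{21}).
\end{aligned}}
\tag{26}
$$

The term ${\cal B}$ has no field on the internal lines. The terms ${\cal L}_i$ contain the traceless colour structures on line $i$, and ${\cal M}_i$ the symmetrized products of two fields. The terms ${\cal X}_{ij}$ have one field on each of two lines. A bar means that all parameters are replaced by their colour-singlet partners.

Explicitly,

$$
\begin{aligned}
{\cal B}={}&\psi_1\mu_3-\psi_2\mu_G^2+\tfrac16(\psi_2+2\psi_3)\rho_J+\tfrac1{12}\psi_2s_K-\tfrac16\psi_3(3r_G+3s_B-2s_E)-\tfrac13\psi_4r_E\\
&+\tfrac1{24}\psi_2(S_3-S_4)+\tfrac1{60}\psi_3(7S_2-21S_3+S_4-20I_A)\\
&+\tfrac1{60}\psi_4(-4S_1+9S_2-2S_3+2S_4-20T_2+20T_3)+\tfrac1{15}\psi_5S_1 .
\end{aligned}
\tag{27}
$$

For the quark lines $i=1,3$,

$$
\begin{aligned}
{\cal L}_i={}&\tfrac16(4z_1+8z_2-y_1-2y_2)\rho_J+\tfrac1{12}(4z_1-y_1)s_K-\tfrac23z_2(s_B-2s_E)\\
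&+\tfrac1{30}(42z_3+28z_4-3y_3-2y_4)\,S_1\\
&-\tfrac1{120}(3y_2+6y_3+6z_2+60z_3+32z_4)\,S_2\\
&+\tfrac1{120}(-5y_1+14y_2+8y_3+20z_1-12z_2+80z_3+16z_4)\,S_3\\
&+\tfrac1{120}(5y_1-4y_2-8y_3-20z_1-8z_2-40z_3-16z_4)\,S_4\\
&-\tfrac1{60}(u_1+2u_2)I_V+\tfrac16(y_2-4z_2)\theta-\tfrac13(y_3-4z_3)T_3,\\[4pt]
{\cal M}_i={}&\tfrac13(y_2+y_3)r_E+\tfrac16y_2r_G-\tfrac23(z_2+z_3)(4r_E-r_G)\\
&-\tfrac13(y_2-8z_2)\omega+z_2\big(\chi-\tfrac13\theta\big)-\tfrac23z_3\xi-\tfrac13u_1I_A .
\end{aligned}
\tag{28}
$$

For the antiquark line,

$$
\begin{aligned}
{\cal L}_2={}&-y_1\mu_G^2+\tfrac16(2y_2-y_1+2t_0)\rho_J+\tfrac1{12}(2t_0+2t_1-y_1-2y_2)s_K\\
&+y_2\big(r_E-\tfrac12r_G\big)+\tfrac16(t_1-4y_2)s_B+\tfrac13(2y_2-t_1)s_E\\
&+\tfrac1{30}(2y_4-9y_3+7t_2)\,S_1+\tfrac1{120}(17y_2+26y_3-2t_1-8t_2)\,S_2\\
&-\tfrac1{120}(5y_1+56y_2+8y_3-10t_0+4t_1-4t_2)\,S_3\\
&+\tfrac1{120}(5y_1+6y_2+8y_3-10t_0+4t_1-4t_2)\,S_4-\tfrac1{120}w_0I_V\\
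&+\tfrac16y_2(5\chi-\theta-6\omega)+\tfrac13y_3(2T_3-2T_2+T_5)-\tfrac13t_1\theta,\\[4pt]
{\cal M}_2={}&\tfrac13(y_2+y_3)r_E+\tfrac16y_2r_G+\tfrac16t_1(4r_E-r_G)\\
&-\tfrac13(y_2+2t_1)\omega+\tfrac13t_1\chi-\tfrac13t_2\zeta-\tfrac16w_0I_A .
\end{aligned}
\tag{29}
$$

Finally, with $g=d_1d_3\phi$ and $f=\frac16d_2(d_i\psi-4d_i^2\phi)$,

$$
\begin{aligned}
{\cal X}_{13}={}&4(g_2+g_3)r_E-(4g_2+2g_3)r_G\\
&+g_2\big(\tfrac23\theta-2\chi-4\omega\big)+\tfrac43g_3\xi+\tfrac23\theta\,(d_1+d_3)g_1,\\
{\cal X}_{2i}={}&f_1\theta-2f_2T_3 .
\end{aligned}
\tag{30}
$$

The terms of (26) that contain $S_n$, $T_n$ or $\bar T_n$ are our main result. The lower orders are displayed because they fix the conventions in which it holds.

### 4.2 Light Quarks and Four-Quark Operators

The functions $\Delta^{(1)}$ and $\Delta^{(2)}$ diverge as $m\to0$. Their divergent parts are polynomials in $x$, and so belong to the matrix elements of local four-quark operators. For a massless flavour we drop the pole $1/m^2$ and replace $m$ by a factorization scale $\mu$ in the logarithm:

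$$
\Delta^{(1)}\to-\frac1{16\pi^2}\ln\frac{-x^2\mu^2e^{2\gamma_E}}4,\qquad \Delta^{(2)}\to\frac{x^2}4\Big(\Delta^{(1)}+\frac1{16\pi^2}\Big).
\tag{31}
$$

This prescription also defines the four-quark operators. Their light-quark bilinears are the Taylor coefficients of the difference between $q_L(x/2)\,\bar q_L(-x/2)$ and the expansion (10). Since $m^2\Delta^{(2)}\to1/16\pi^2$, that difference obeys the Dirac equation with a source $-a_2/16\pi^2$. The source must be kept when the four-quark basis is reduced by the equations of motion. Any other scheme adds a polynomial to ${\cal V}^\mu$, whose effect follows from the rules of section 3.2.

For a massless line, let $\Omega(s)=\lambda^{3/2}(s,m_j^2,m_k^2)/s^2$ be the phase space of the other two, set to zero below threshold. On this line $d_i\phi=-\frac14{\cal D}\phi$. Differentiating (24) by means of

$$\frac{\partial^2\lambda^{3/2}}{\partial(m^2)^2}=6\lambda^{1/2}+12ss'\lambda^{-1/2}$$

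and applying (31), we find

$$
\begin{aligned}
&y_1=8\Omega(s),\qquad u=\tfrac14{\cal D}\big(z-\tfrac14y\big),\\
&z_1=-2\Omega(s)\ln\frac s{\mu^2}-\int_0^sds'\left[\frac{2(s-s')}{s^2}\,\Omega(s')+\frac4s\,\frac{s'\Omega(s')-s\Omega(s)}{s-s'}\right].
\end{aligned}
\tag{32}
$$

For a massive line, the recursion below (5) gives $u=-y/4m_i^2$.

### 4.3 The Dominant Decay Channels

We put $\rho=m_c^2/s$ and label each line by its flavour. For $b\to c\bar ud$, with $q=u,d$, eqs. (24) and (32) give

$$
\begin{aligned}
\psi_1&=s^2\,(1-8\rho+8\rho^3-\rho^4-12\rho^2\ln\rho),\\
y_1^c&=s\,(8+12\rho-24\rho^2+4\rho^3+24\rho\ln\rho),\qquad y_1^q=8s(1-\rho)^3,\\
z_1^c&=s\big[\tfrac{17}3-3\rho-3\rho^2+\tfrac13\rho^3+(2+6\rho)\ln\rho\big],\\
z_1^q&=s\Big[\tfrac{17}3(1-\rho^3)-13\rho(1-\rho)+2\rho^2(3-\rho)\ln\rho-2(1-\rho)^3\ln\frac{s(1-\rho)^2}{\mu^2}\Big].
\end{aligned}
\tag{33}
$$

For $b\to c\bar cs$, with $\beta=\sqrt{1-4\rho}$ and $l=\ln\frac{1+\beta}{1-\beta}$,

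$$
\begin{aligned}
\psi_1&=s^2\big[\beta(1-14\rho-2\rho^2-12\rho^3)+24\rho^2(1-\rho^2)\,l\big],\\
y_1^c&=s\big[\beta(8+4\rho+24\rho^2)-24\rho(1-2\rho^2)\,l\big],\qquad y_1^s=8s\beta^3,\\
z_1^c&=s\big[\beta\big(\tfrac{17}3-\tfrac{14}3\rho+8\rho^2\big)-(2+12\rho^2-16\rho^3)\,l\big],\\
z_1^s&=s\Big[\beta\big(\tfrac{17}3-\tfrac{44}3\rho+4\rho^2\big)+(4-24\rho+12\rho^2+8\rho^3)\,l-2\beta^3\ln\frac{s\beta^4}{\rho^2\mu^2}\Big].
\end{aligned}
\tag{34}
$$

The mixed derivatives in (30) need no further integration. Write $\partial_c=\partial/\partial m_c^2$.

- In both channels, $g=-\frac14y^c$ and $d_1g=-\frac14t^c$.
- For $c\bar ud$, $d_3g=-\partial_cz^q$, and $d_2$ acts in $f$ as $-\frac14{\cal D}$.
- For $c\bar cs$, $d_3g=-\frac12\partial_cz^s$, and $d_2$ acts on $y^s$ and $z^s$ as $-\frac12\partial_c$. On the charm line, $d_2y^c=-\partial_cy^c-t^c$ and $d_2z^c=-\partial_cz^c-u^c$.

Table 1 gives the coefficients for three massless quarks. This case applies to $b\to u\bar ud$ and, with $m_b\to m_c$, to non-leptonic charm decays.

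**Table 1.** Coefficients of the fifth-order parameters in $m_b^5\,\Gamma/\Gamma_0$ for massless final states, with $\ell=\ln(m_b^2/\mu^2)$. The last column multiplies $\bar T_n$.

| | $N_c(c_1^2+c_2^2)$ | $2c_1c_2$ | $c_1^2+c_2^2$ |
|---|---|---|---|
| $S_1$ | $-\frac{14}{15}$ | $\frac{56}{15}$ | – |
| $S_2$ | $\frac16$ | $\frac7{30}$ | – |
| $S_3$ | $\frac{79}{36}+\frac53\ell$ | $-\frac{371}{180}-\frac83\ell$ | – |
| $S_4$ | $-\frac{71}{36}-\frac13\ell$ | $-\frac{29}{180}+\frac43\ell$ | – |
| $T_1$ | $-\frac23$ | $\frac{50}3$ | $-\frac89+\frac{32}3\ell$ |
| $T_2$ | $-\frac23$ | $-\frac{22}3$ | $4$ |
| $T_3$ | $-\frac{38}9+\frac83\ell$ | $-\frac{406}9+\frac{40}3\ell$ | $-12$ |
| $T_4$ | $\frac{50}9-\frac83\ell$ | $\frac{178}9-\frac{40}3\ell$ | $\frac{32}9-\frac{32}3\ell$ |
| $T_5$ | $-\frac{50}9+\frac83\ell$ | $\frac{38}9+\frac{40}3\ell$ | $-\frac{76}9+\frac{64}3\ell$ |
| $T_6$ | $\frac{16}3$ | $-\frac{28}3$ | $-\frac{64}9-\frac{32}3\ell$ |

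### 4.4 Terms Enhanced by the Small Charm Mass

On a charm line, $u_1$ and $u_2$ tend to $-2/\rho$ as $\rho\to0$, and $w_0$ tends to $24/\rho$. The enhanced parts of the two widths are therefore

$$
\begin{aligned}
\frac{\delta\Gamma_{c\bar ud}}{\Gamma_0}&=\frac1{m_b^3m_c^2}\Big[(N_cc_1^2+2c_1c_2)\big(\tfrac1{10}I_V+\tfrac23I_A\big)+\tfrac23c_2^2\,\bar I_A\Big],\\
\frac{\delta\Gamma_{c\bar cs}}{\Gamma_0}&=\frac1{m_b^3m_c^2}\Big[N_cc_1^2\big(\tfrac1{10}I_V+\tfrac23I_A\big)-2c_1c_2\big(\tfrac1{10}I_V+\tfrac{10}3I_A\big)-\big(4c_1^2+\tfrac{10}3c_2^2\big)\bar I_A\Big].
\end{aligned}
\tag{35}
$$

The enhanced semileptonic term involves only $X_{\rm IC}^5=\frac32I_V+10I_A$ [12]. The same combination controls $b\to c\bar ud$, up to a term proportional to the small coefficient $c_2^2$. In $b\to c\bar cs$ the charm antiquark changes the pattern. The parameters $I_V$ and $I_A$ enter separately, and the colour-singlet parameter $\bar I_A$ has a large coefficient. The enhanced correction to this channel, which governs charm counting, is thus not fixed by its semileptonic counterpart.

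To indicate the scale, we use the lowest-state saturation estimates of Ref. 12, which correspond to $I_V\approx8.2$ GeV$^5$ and $I_A\approx0.24$ GeV$^5$. We take $m_b=4.57$ GeV, $m_c=1.09$ GeV, $c_1=1.12$ and $c_2=-0.28$, and omit the unknown $\bar I_A$. Then (35) amounts to about 1% of the leading-order rate for $c\bar ud$ and about 3% for $c\bar cs$. These numbers are not predictions for the full correction, since the other terms in (26) may compensate them.

### 4.5 Tests of the Calculation

**Lower orders.** The semileptonic width is $\Gamma_0({\cal B}+{\cal L}_1+{\cal M}_1)$. With (33) this reproduces the known coefficients through order $1/m_b^4$ [11]. For instance, the coefficient of $r_E$ is $-\frac89(2+9\rho^2-20\rho^3+9\rho^4+6\ln\rho)$.

The non-leptonic Darwin coefficient is twice that of $\rho_J$. It agrees with Ref. 6 for $c\bar ud$ and with Ref. 7 for $c\bar cs$, in all three colour structures. The comparison requires a change of scheme, because in those papers the loop of the $V-A$ four-quark operator is proportional to $\ln(\mu^2/m^2)-1$.

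**The propagator.** The fifth-order terms of (10) satisfy the scalar and pseudoscalar components of the Dirac equation, and the non-axial part of $R^\mu$ is covariantly conserved. Moreover, $R^\mu$ reproduces the $1/m_c^2$ terms of the induced vector and axial charm currents quoted in Ref. 12.

**The term ${\cal B}$.** We have derived its fifth-order part a second time, from the kernel of $\not\!P\circ h_1(P^2)$, which does not involve the spin terms of (8). We have also tested it for $h_1=s^2$ by symmetrizing five momenta directly:

$$
\begin{aligned}
15\,(\not\!PP^2P^2)_{\rm sym}={}&5\{\not\!P,P^4+L\cdot J+\tfrac34G^2\}+5P^2\!\not\!PP^2+\tfrac52\{P^2,\not\!J\}\\
&+5\gamma^\mu\{G_{\alpha\mu},L_\beta G^{\alpha\beta}\}+\tfrac14\gamma_\mu(2D^2J-2V_1-V_2)^\mu .
\end{aligned}
$$

Both calculations agree with (27).

**A Ward identity.** For a quark, the coefficient ${\cal S}^\mu=Z^\mu+\frac14x^2R^\mu$ of the logarithm solves the massless Dirac equation. Write $[\![{\cal S}^\mu]\!]=\sum_n(c_n^V+c_n^A)h_n$, where $c_n^A$ comes from the axial terms. Taking the divergence of the current $\bar q\gamma^\mu P_Lb$ at both vertices requires

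$$
[\![x^\mu x\cdot{\cal S}]\!]=-\sum_n\Big[4c_n^V\,h_{n+2}+2(n+1)(c_n^V+c_n^A)\,h_{n+1}\Big].
\tag{36}
$$

This relates the entries used for the quark lines to those used for the antiquark line. It is satisfied for each $h_n$ and for each of the ten parameters $S_n$ and $T_n$.

We have not compared our fourth-order non-leptonic terms with Ref. 8. Nor have we compared the fifth-order semileptonic terms with Ref. 12 beyond their $1/m_c^2$ part.

## 5 Concluding Remarks

Equations (26)–(30) extend the two-quark part of the non-leptonic heavy-quark expansion to order $1/m_b^5$, the order previously reached for semileptonic decays. They hold for any hadron containing a single $b$ quark and for arbitrary final-state masses. Ten of the sixteen fifth-order parameters also occur in semileptonic decays. The other six are colour singlets and depend on the heavy-quark spin, so they vanish for the $\Lambda_b$ baryon in the heavy-quark limit.

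A lifetime prediction at this order requires more than we have calculated. The four-quark operators through dimension eight must be added in the scheme of section 4.2, and the hadronic matrix elements must be determined. Among these, $\bar I_A$ deserves early attention: it enters $b\to c\bar cs$ with the enhanced coefficient $-4c_1^2/(m_b^3m_c^2)$, and is absent from the tree-level semileptonic width.

## References

1. M. Neubert, *B Decays and the Heavy-Quark Expansion*, hep-ph/9702375.
2. J. Chay, H. Georgi and B. Grinstein, Phys. Lett. B **247**, 399 (1990).
3. I.I. Bigi, N.G. Uraltsev and A.I. Vainshtein, Phys. Lett. B **293**, 430 (1992).
4. B. Blok and M. Shifman, Nucl. Phys. B **399**, 441 and 459 (1993).
5. M. Neubert and C.T. Sachrajda, Nucl. Phys. B **483**, 339 (1997).
6. A. Lenz, M.L. Piscopo and A.V. Rusov, arXiv:2004.09527.
7. T. Mannel, D. Moreno and A.A. Pivovarov, arXiv:2004.09485.
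8. *Dimension-Seven Two-Quark Contributions to Inclusive Nonleptonic b-Hadron Decays*, arXiv:2612.17310; A. Mohamed, arXiv:2610.25311.
9. F. Moretti, U. Nierste, P. Reeck and M. Steinhauser, arXiv:2604.24841; A. Lenz, M.L. Piscopo and A.V. Rusov, arXiv:2607.06538; C.-W. Liu, arXiv:2611.20747.
10. B.M. Dassinger, T. Mannel and S. Turczyk, hep-ph/0611168; T. Mannel, S. Turczyk and N. Uraltsev, arXiv:1009.4622.
11. T. Mannel and K.K. Vos, arXiv:1802.09409.
12. T. Mannel, I.S. Milutin and K.K. Vos, arXiv:2311.12002.
13. I.I. Bigi, N. Uraltsev and R. Zwicky, hep-ph/0511158; I.I. Bigi, T. Mannel, S. Turczyk and N. Uraltsev, arXiv:0911.3322.
14. V.A. Novikov, M.A. Shifman, A.I. Vainshtein and V.I. Zakharov, Fortsch. Phys. **32**, 585 (1984).
15. M. Luke and A.V. Manohar, Phys. Lett. B **286**, 348 (1992); A.V. Manohar, arXiv:1005.1952.
16. B.S. DeWitt, *Dynamical Theory of Groups and Fields* (Gordon and Breach, New York, 1965).
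17. H.-T. Elze, M. Gyulassy and D. Vasak, Nucl. Phys. B **276**, 706 (1986).
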